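\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal growth of subsolutions]{Optimal growth of subsolutions of $\Delta_p u=V|u|^{p-2}u$ and of weakly coercive quasilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slowly $\int_{B_R}u_+^q$ can grow when $u$ is a non-trivial subsolution of a weakly-$p$-coercive equation
\[
\div A(x,u,\nabla u)=V|u|^{p-2}u
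\]
on a complete Riemannian manifold and $V\geq v(r)$, with $r$ the distance from a point. For every continuous $v\geq0$ and every positive non-decreasing $\Psi$, an integral test decides whether the growth $O(\Psi(R))$ occurs. When $v=\lambda r^{-\mu}$ near infinity and $\mu\leq p$, we find the least growth up to a constant factor and show that the ratio of $\int_{B_R}u_+^q$ to it always has a limit in $(0,+\infty]$. In the critical case $\mu=p$ this answers a question of Al\'ias, Colombo and Rigoli. We also characterize the radial weights for which a weighted $L^q$ Liouville theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

Al\'ias, Colombo and Rigoli \cite[Theorem 4]{acr}, extending a lemma from \cite{cmr}, proved the following gap theorem. Let $M$ be a complete Riemannian manifold, $r$ the distance from a point $o\in M$ and $B_R=\{r<R\}$. Let $p\in(1,+\infty)$, $p'=\frac p{p-1}$, and let $Lu=\div A(x,u,\nabla u)$ be weakly-$p$-coercive with constant $k>0$, that is,
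\begin{equation}\label{coer}
|A(x,s,\xi)|^{p'}\leq k^{p'}\langle A(x,s,\xi),\xi\rangle .
\end{equation}
The model is $L=k^p\Delta_p$. For $q>p-1$ and $\lambda>0$ put
\begin{equation}\label{const}
\kappa:=\frac1k\left(\frac{q-p+1}{p-1}\right)^{1/p'},\qquad C_0:=p\,\kappa\,\lambda^{1/p}.
\end{equation}
Suppose that $u\in W^{1,p}_\loc(M)$, that $\Omega_+:=\{u>0\}$ has positive measure, and that
\begin{equation}\label{ineqV}
Lu\geq Vu^{p-1}\qquad\text{weakly on }\Omega_+ ,
\end{equation}
where $V>0$ is continuous and $\liminf_{x\to\infty}r^\mu V\geq\lambda$ (with $V\geq\lambda$ if $\mu=0$). Then
\begin{alignat}{2}
\liminf_{R\to+\infty}\frac{1-\mu/p}{R^{1-\mu/p}}\log\int_{B_R}u_+^q&\geq C_0&&\qquad\text{if }\mu\in[0,p),\label{old0}\\
\liminf_{R\to+\infty}\frac1{\log R}\log\int_{B_R}u_+^q&\geq C_1&&\qquad\text{if }\mu=p,\label{old1}
\end{alignat}
where $C_1\in(p,C_0+p)$ solves $C_1^{1/p}(C_1-p)^{1/p'}=C_0$. They obtain the larger constant $C_0+p$ under the extra assumption that the lower limit in \eqref{old1} is a limit, and they leave open whether $C_1$ is sharp without it. For $L=\Delta$ and $\mu<2$, see also Bisterzo, Farina and Pigola \cite{bfp}, who treat distributional subsolutions with a smaller constant.

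Here we describe all possible growth bounds, for an arbitrary non-negative radial lower bound on $V$. We begin with the outcome for power potentials, where the logarithms can be removed altogether.

\begin{theorem}\label{power}
Let $M$ be complete, $L$ weakly-$p$-coercive with constant $k$, and $V:M\to(0,+\infty)$ measurable with $V\geq\lambda r^{-\mu}$ outside a compact set, where $\lambda>0$ and $\mu\in(-\infty,p]$. Let $u\in W^{1,p}_\loc(M)$ satisfy \eqref{ineqV} with $|\Omega_+|>0$, and let $q>p-1$. Then the limit
\begin{alignat}{2}
&\lim_{R\to+\infty}R^{-\mu}\exp\left(-\frac{C_0R^{1-\mu/p}}{1-\mu/p}\right)\int_{B_R}u_+^q&&\qquad\text{if }\mu<p,\label{new0}\\
&\lim_{R\to+\infty}R^{-(C_0+p)}\int_{B_R}u_+^q&&\qquad\text{if }\mu=p\label{new1}
\end{alignat}
exists and belongs to $(0,+\infty]$. For all values of $p,q,k,\lambda,\mu$ and in every dimension $m\geq2$ there are examples where it is finite.
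\end{theorem}

If only $\liminf_{x\to\infty}r^\mu V\geq\lambda$, we may apply the theorem with any smaller $\lambda$. This recovers \eqref{old0}, and for $\mu=p$ it gives
\[
\liminf_{R\to+\infty}\frac1{\log R}\log\int_{B_R}u_+^q\geq C_0+p .
\]
So $C_1$ is never sharp, and the best constant in \eqref{old1} is $C_0+p$. A suitable choice of $q$ then gives a pointwise bound.

\begin{corollary}\label{sup}
In the setting of Theorem \ref{power} with $\mu=p$, assume that $|B_R|=O(R^d)$ for some $d\geq0$. Let $\alpha$ be the positive root of $k^p\alpha^{p-1}((p-1)\alpha+d-p)=\lambda$. Then
\[
\liminf_{R\to+\infty}R^{-\alpha}\esssup_{B_R}u>0 .
\]
\end{corollary}

For integer $d\geq1$, this $\alpha$ is the exponent of the solution $|x|^\alpha$ of $k^p\Delta_pu=\lambda|x|^{-p}u^{p-1}$ on $\R^d\setminus\{0\}$.

We turn to general potentials. Fix $p>1$, $k>0$, $q>p-1$ and any continuous $v:[0,+\infty)\to[0,+\infty)$. We call $u\in W^{1,p}_\loc(M)$ a \emph{non-trivial subsolution} if
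\begin{equation}\label{ineqv}
Lu\geq v(r)u^{p-1}\qquad\text{weakly on }\Omega_+
\end{equation}
and $A(x,u,\nabla u)$ does not vanish almost everywhere on $\Omega_+$. For the $p$-Laplacian the last condition says that $u_+$ is not constant. Set
\[
\beta:=\kappa\,v^{1/p},\qquad\rho(s):=\int_0^s\beta,\qquad
\Phi(R,t):=\int_0^R\frac{e^{p\rho(s)}}{\max\{\beta(s),\,te^{\rho(s)}\}^{p-1}}\,\di s\quad(t>0).
\]
To a non-decreasing function $\Psi:[1,+\infty)\to(0,+\infty)$ we associate
\[
\tau_\Psi(s):=\inf\{t>0:\ \Phi(R,t)\leq\Psi(R)\ \text{ for all }R\geq s\}\in[0,+\infty],\qquad s\geq1 .
\]
Our main result is the following.

\begin{theorem}\label{main}
For every continuous $v\geq0$ and every non-decreasing $\Psi:[1,+\infty)\to(0,+\infty)$, the following are equivalent.
\begin{itemize}
\item[(i)] There are a complete manifold, a weakly-$p$-coercive operator on it with constant $k$, and a non-trivial subsolution $u$ such that $\int_{B_R}u_+^q=O(\Psi(R))$ as $R\to+\infty$.
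\item[(ii)] For some $C>0$,
\[
\int_1^{+\infty}\big(\tau_{C\Psi}\,e^{\rho}-\beta\big)_+\,\di s<+\infty .
\]
\item[(iii)] There is a positive, continuous, integrable function $h$ on $[0,+\infty)$ such that
\[
\int_0^R\frac{e^{p\rho}}{(\beta+h)^{p-1}}\,\di s=O(\Psi(R)).
\]
\item[(iv)] For each $m\geq2$ there are a smooth, complete, rotationally symmetric metric on $\R^m$ and a positive, non-constant, locally Lipschitz $u$ with $k^p\Delta_pu\geq v(r)u^{p-1}$ and $\int_{B_R}u^q=O(\Psi(R))$. If $v\not\equiv0$, then $u$ can be taken to solve $k^p\Delta_pu=v(r)u^{p-1}$.
\end{itemize}
\end{theorem}

The range $q>p-1$ is also optimal. If $0<q\leq p-1$, then for every $v$ some complete manifold carries a positive non-trivial subsolution in $L^q$ (Proposition \ref{ex}). For the Laplacian and constant $v$, examples of this kind are known from \cite{ls,bm}.

The test simplifies when $s^pv(s)$ is eventually monotone. There are two regimes, which meet at the critical decay.

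\begin{theorem}\label{mono}
Let $R_*\geq1$, and let $\Psi$ be as in Theorem \ref{main}.

\textbf{(a)} Suppose that $s^pv(s)$ is positive and non-decreasing on $[R_*,+\infty)$, and put $\Lambda(R):=\int_{R_*}^Re^{p\rho}\beta^{1-p}\,\di s$. For every non-trivial subsolution on a complete manifold,
\[
\lim_{R\to+\infty}\frac1{\Lambda(R)}\int_{B_R}u_+^q\quad\text{exists in }(0,+\infty].
\]
Conditions (i)--(iv) hold if and only if $\liminf_{R\to+\infty}\Psi(R)/\Lambda(R)>0$.

\textbf{(b)} Suppose that $s^pv(s)$ is non-increasing on $[R_*,+\infty)$. Conditions (i)--(iv) hold if and only if, for some $\eps>0$,
\begin{equation}\label{testb}
\int_1^{+\infty}\left(\eps\left(\frac{s\,e^{p\rho(s)}}{\Psi(s)}\right)^{\frac1{p-1}}-\beta(s)\right)_+\di s<+\infty .
\end{equation}
\end{theorem}

For instance, if $v(s)=\lambda(s\log s)^{-p}$ for large $s$, then $e^{p\rho}$ is eventually a multiple of $(\log s)^{C_0}$, and the growth $O(R^p(\log R)^b)$ occurs exactly when $b\geq C_0+p-1$. If $v\equiv0$, or if $v(s)=\lambda s^{-\mu}$ for large $s$ with $\mu>p$, then \eqref{testb} reduces to $\int^{+\infty}(s/\Psi)^{1/(p-1)}\di s<+\infty$. The necessity of this last condition is the Liouville theorem of Karp \cite{karp} and Sturm \cite{sturm}, extended to quasilinear operators in \cite{rs,acr}.

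The same method settles the Liouville property in spaces with a radial weight.

\begin{theorem}\label{weight}
Let $v\geq0$ and $\tau>0$ be continuous on $[0,+\infty)$. If
\begin{equation}\label{testw}
\int_0^{+\infty}\min\big\{\tau e^\rho,\ (\tau e^\rho)^p\beta^{1-p}\big\}\,\di s=+\infty ,
\end{equation}
then every non-trivial subsolution on a complete manifold satisfies $\int_M\tau(r)^pu_+^q=+\infty$. If \eqref{testw} fails, then in every dimension $m\geq2$ there is a complete manifold with a positive non-trivial subsolution, for $L=k^p\Delta_p$, such that $\int_M\tau(r)^pu^q<+\infty$.
\end{theorem}

For example, a solution of $Lu=\lambda|u|^{p-2}u$ with $\int_M|u|^qe^{-C_0r}(1+r)^{-1}<+\infty$ vanishes identically. To see this, apply the theorem to $u$, and to $-u$ with $-A(x,-s,-\xi)$ in place of $A$.

Some ingredients come from earlier work. The test functions in Lemma \ref{ric} follow \cite{rs,acr}, and Riccati inequalities are a standard tool of oscillation theory, see \cite{bmr}. The function $\rho$ is a radial version of Agmon's distance \cite{agmon}. A subsolution yields a weighted Poincar\'e inequality for the measure $u_+^q\,\di\mathrm{vol}$, see \cite{acr,bfp}. The lower bounds in Theorem \ref{power} are therefore analogues of the sharp volume estimates for non-parabolic ends due to Li and Wang \cite{lw1,lw2} and Buckley and Koskela \cite{bk}. In the linear $L^2$ case, \cite[Theorem 2.1]{lw2} already reaches the critical exponential weight. What we add is the necessary and sufficient tests, for arbitrary $v$, and the existence of the limits. Both come from controlling the defect in a monotonicity formula (Lemma \ref{defect}).

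Section \ref{sec2} fixes the notation. In Section \ref{sec3} we prove Theorems \ref{main} and \ref{weight} and construct the examples. Section \ref{sec4} contains the proofs of Theorem \ref{mono}, Theorem \ref{power} and Corollary \ref{sup}.

\section{Definitions and notation}\label{sec2}

Manifolds are connected and have no boundary. The map $A$ assigns a vector $A(x,s,\xi)\in T_xM$ to $s\in\R$ and $\xi\in T_xM$. In local charts it is measurable in $x$ and continuous in $(s,\xi)$. By \eqref{coer}, $|A(x,s,\xi)|\leq k^p|\xi|^{p-1}$. For $u\in W^{1,p}_\loc(M)$ we write
\[
w:=u_+,\qquad A_u:=A(x,u,\nabla u)\in L^{p'}_\loc,\qquad\gamma:=q-p+1 .
\]
Inequality \eqref{ineqV} means that
\[
-\int_M\langle A_u,\nabla\varphi\rangle\geq\int_MVw^{p-1}\varphi
\]
for every compactly supported $0\leq\varphi\in W^{1,p}(M)$ such that $\varphi$ and $\nabla\varphi$ vanish a.e.\ outside $\Omega_+$.

If \eqref{ineqV} holds with $V>0$ and $|\Omega_+|>0$, the choice $\varphi=\eta w$ with $0\leq\eta\in C_c^\infty(M)$ shows that $A_u$ cannot vanish a.e.\ on $\Omega_+$. Thus $u$ is then a non-trivial subsolution for every $v$ with $v(r)\leq V$. The superlevel sets $\{u>s_0\}$, $s_0\geq0$, considered in \cite{acr} are covered by passing to $u-s_0$ and $A(x,s+s_0,\xi)$.

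If $w\notin L^q_\loc(M)$, all our lower bounds are trivial, so we assume $w\in L^q_\loc(M)$. Since $M$ is complete and $|\nabla r|=1$ a.e., the co-area formula shows that $s\mapsto\int_{B_s}f$ is locally absolutely continuous for each $f\in L^1_\loc(M)$. We put
\[
G(s):=\int_{B_s}w^q,\qquad g(s):=G'(s)=\int_{\partial B_s}w^q\quad\text{for a.e.\ }s .
\]
We agree that $\beta^{1-p}=+\infty$ where $\beta=0$. The letter $C$ denotes positive constants independent of the radius.

\section{Proof of the main theorem}\label{sec3}

In the next three lemmas $M$ is complete and $u$ is a non-trivial subsolution with $w\in L^q_\loc(M)$. Define
\[
H(s):=\int_{B_s\cap\Omega_+}w^{q-p}|A_u|^{p'},\qquad
E(s):=\kappa^p\left(\int_{B_s}v(r)w^q+\gamma k^{-p'}H(s)\right).
\]
By non-triviality we can fix $R_0\geq1$, as large as we wish, with $E(R_0)>0$. Then $G(R_0)>0$ as well.

\begin{lemma}\label{ric}
The function $E$ is finite and locally absolutely continuous. Almost everywhere on $(R_0,+\infty)$ we have $g>0$ and
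\begin{equation}\label{riccati}
E'\geq\beta^pg+(p-1)E^{p'}g^{1-p'} .
\end{equation}
\end{lemma}

\begin{proof}
For $n\geq1$ let $f_n(t)=0$ for $t\leq1/n$ and $f_n(t)=\gamma\min\{t^{\gamma-1},n^{|\gamma-1|}\}$ for $t>1/n$, and let $F_n(t)=\int_0^tf_n$. Each $F_n$ is Lipschitz and piecewise $C^1$, and $f_n\nearrow\gamma t^{\gamma-1}$, $F_n\nearrow t^\gamma$ for $t>0$. We have $F_n\leq tf_n$ if $\gamma\geq1$, and $F_n\leq tf_n/\gamma$ if $\gamma<1$. Together with $F_n\leq t^\gamma$, this gives
\begin{equation}\label{Fn}
F_n^p\leq C\,t^qf_n^{p-1}
\end{equation}
with $C$ independent of $n$.

Let $\eta\geq0$ be Lipschitz with compact support. Testing \eqref{ineqv} with $\eta F_n(w)$ and using \eqref{coer}, we get
\begin{equation}\label{testn}
\int_M\eta\left(v(r)w^{p-1}F_n(w)+k^{-p'}f_n(w)|A_u|^{p'}\right)\leq\int_MF_n(w)|A_u||\nabla\eta| .
\end{equation}
For $\eta=\psi^p$ with $0\leq\psi\in C^\infty_c(M)$, H\"older's inequality and \eqref{Fn} bound the right-hand side by
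\[
C\left(\int_Mw^q|\nabla\psi|^p\right)^{1/p}\left(\int_M\psi^pf_n(w)|A_u|^{p'}\right)^{1/p'}.
\]
The last integral is finite because $f_n$ is bounded, so by \eqref{testn} it is at most $C\int_Mw^q|\nabla\psi|^p$. By monotone convergence, $w^{q-p}|A_u|^{p'}\mathbf 1_{\Omega_+}\in L^1_\loc(M)$. Hence $H$ and $E$ are finite and locally absolutely continuous.

Now take $\eta=\min\{1,(s+\delta-r)_+/\delta\}$ in \eqref{testn} and let $n\to+\infty$. By H\"older's inequality,
\[
\kappa^{-p}E(s)\leq\frac1\delta\int_{B_{s+\delta}\setminus B_s}w^\gamma|A_u|
\leq\left(\frac{G(s+\delta)-G(s)}\delta\right)^{1/p}\left(\frac{H(s+\delta)-H(s)}\delta\right)^{1/p'}.
\]
Letting $\delta\to0^+$ gives $\kappa^{-p}E\leq g^{1/p}(H')^{1/p'}$ a.e. So a.e.\ on $(R_0,+\infty)$ we have $g>0$ and $\kappa^{pp'}H'\geq E^{p'}g^{1-p'}$. Finally, $\gamma k^{-p'}=(p-1)\kappa^{p'}$ and $p+p'=pp'$, so that $E'=\beta^pg+(p-1)\kappa^{pp'}H'$. This proves \eqref{riccati}.
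\end{proof}

All our lower bounds are deduced from \eqref{riccati}. On $(R_0,+\infty)$ set
\[
y:=e^{-p\rho}E,\qquad\zeta:=(E/g)^{\frac1{p-1}},\qquad\theta:=\beta/\zeta ,
\]
and let $\omega(t):=t^p-pt+p-1$ for $t\geq0$. This function decreases on $[0,1]$, vanishes at $1$ and is positive elsewhere. Dividing \eqref{riccati} by $E$ and subtracting $p\beta$, we obtain
\begin{equation}\label{y}
\frac{y'}y\geq\zeta\,\omega(\theta)\geq0,\qquad\text{where}\quad\theta^{p-1}=\frac{\beta^{p-1}g}{y\,e^{p\rho}} .
\end{equation}
Thus $y$ is non-decreasing and has a limit $\ell\in(0,+\infty]$ at infinity.

\begin{lemma}\label{defect}
For every $c\in(0,\ell)$, the set $S_c:=\{s>R_0:\ \beta^{p-1}g<c\,e^{p\rho}\}$ satisfies
\[
\int_{S_c}e^{p'\rho}g^{1-p'}\,\di s<+\infty .
\]
\end{lemma}

\begin{proof}
Choose $R_1>R_0$ with $y(R_1)>c$. By \eqref{riccati}, $g^{1-p'}$ is integrable on $(R_0,R_1)$. On $S_c\cap(R_1,+\infty)$ we have $\theta\leq\theta_0:=(c/y(R_1))^{1/(p-1)}<1$. Since $\zeta=y^{p'-1}e^{p'\rho}g^{1-p'}$, inequality \eqref{y} gives
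\[
\omega(\theta_0)\int_{S_c\cap(R_1,+\infty)}e^{p'\rho}g^{1-p'}\leq\int_{R_1}^{+\infty}y^{-p'}y'\leq(p-1)\,y(R_1)^{1-p'} .\qedhere
\]
\end{proof}

\begin{lemma}\label{dual}
Let $\tau>0$ be measurable with $\int_{R_0}^{+\infty}\tau^pg<+\infty$. Then
\[
\int_{R_0}^{+\infty}(\tau e^\rho-\beta)_+\leq\int_{R_0}^{+\infty}\min\big\{\tau e^\rho,(\tau e^\rho)^p\beta^{1-p}\big\}<+\infty .
\]
\end{lemma}

\begin{proof}
The first inequality holds pointwise, because the minimum equals $\tau e^\rho$ where $\tau e^\rho>\beta$. Fix $c\in(0,\ell)$. Outside $S_c$ we have $(\tau e^\rho)^p\beta^{1-p}\leq\tau^pg/c$. On $S_c$, H\"older's inequality and Lemma \ref{defect} give
\[
\int_{S_c}\tau e^\rho\leq\left(\int_{S_c}\tau^pg\right)^{1/p}\left(\int_{S_c}e^{p'\rho}g^{1-p'}\right)^{1/p'}<+\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We can write
\begin{equation}\label{Phimin}
\Phi(R,t)=\int_0^R\min\big\{e^{p\rho}\beta^{1-p},\ t^{1-p}e^\rho\big\}\,\di s .
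\end{equation}
So $\Phi$ is non-increasing in $t$ and tends to $0$ as $t\to+\infty$, uniformly for bounded $R$. The function $\tau_{C\Psi}$ is non-increasing. Since $\Psi\geq\Psi(1)>0$, it is bounded on $[1,+\infty)$ as soon as it is finite at one point.

\medskip
\noindent\textbf{(i) implies (ii).} Fix $c\in(0,\ell)$ and let $S=[0,R_0]\cup S_c$. Let $\tilde g=1$ on $[0,R_0]$ and $\tilde g=g$ on $(R_0,+\infty)$, and put $\tilde G(R)=\int_0^R\tilde g$. Then $\tilde G=O(\Psi)$. By Lemma \ref{defect}, the function $f:=\mathbf 1_Se^\rho/\tilde g$ belongs to $L^{p'}(\tilde g\,\di s)$. For $s>0$ define $\tau(s)$ by
\[
\tau(s)^{p-1}:=\sup_{R\geq s}\frac1{\tilde G(R)}\int_0^Rf\tilde g=\sup_{R\geq s}\frac1{\tilde G(R)}\int_{S\cap[0,R]}e^\rho .
\]
In the variable $x=\tilde G(s)$ the measure $\tilde g\,\di s$ becomes Lebesgue measure, and $\tau^{p-1}$ is a supremum of averages of $f$ over intervals containing $x$. The Hardy--Littlewood maximal theorem in $L^{p'}(\R)$ therefore gives
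\[
\int_0^{+\infty}\tau^p\tilde g\leq C\int_0^{+\infty}f^{p'}\tilde g<+\infty .
\]
In particular the positive non-increasing function $\tau$ is finite. By Lemma \ref{dual}, $(\tau e^\rho-\beta)_+$ is integrable on $(R_0,+\infty)$.

Now use the first entry of the minimum in \eqref{Phimin} outside $S$, and the second on $S$. For $R\geq s\geq R_0$ we obtain
\[
\Phi(R,\tau(s))\leq\frac{\tilde G(R)}c+\tau(s)^{1-p}\int_{S\cap[0,R]}e^\rho\leq\left(\frac1c+1\right)\tilde G(R)\leq C\Psi(R).
\]
Hence $\tau_{C\Psi}\leq\tau$ on $[R_0,+\infty)$, and (ii) follows.

\medskip
\noindent\textbf{(ii) implies (iii).} Let $\tau=\tau_{C\Psi}$, extended to $[0,1]$ by the value $\tau(1)$. Being bounded and monotone, $\tau$ is Riemann integrable on each interval $[j,j+1]$. Approximating from above on these intervals with summable errors, we find a continuous $\tilde\tau>\tau$ with $\int_0^{+\infty}(\tilde\tau-\tau)e^\rho<+\infty$. Then
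\[
h:=(\tilde\tau e^\rho-\beta)_++e^{-s}
\]
is positive, continuous and integrable. Given $R\geq1$, let $t=\min_{[0,R]}\tilde\tau$. Then $t>\tau(R)$, and $\beta+h\geq\max\{\beta,te^\rho\}$ on $[0,R]$. Consequently
\[
\int_0^Re^{p\rho}(\beta+h)^{1-p}\leq\Phi(R,t)\leq C\Psi(R).
\]

\medskip
That (iii) implies (iv) follows by integrating the estimate in Proposition \ref{ex}(a) below. Clearly (iv) implies (i).
\end{proof}

It remains to construct the examples.

\begin{proposition}\label{ex}
Let $m\geq2$, $p>1$, $k>0$, and let $v\geq0$ be continuous. In each of the following cases there are a smooth, complete, rotationally symmetric metric on $\R^m$ and a positive, non-constant, locally Lipschitz $u$ that satisfies $k^p\Delta_pu\geq v(r)u^{p-1}$, with equality if $v\not\equiv0$, and the stated bound for all $s>0$.
\begin{itemize}
\item[(a)] For $q>p-1$ and $h$ positive, continuous and integrable on $[0,+\infty)$:
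\[
\int_{\partial B_s}u^q\leq Ce^{p\rho(s)}(\beta(s)+h(s))^{1-p}.
\]
\item[(b)] For $0<q\leq p-1$: $\ \int_{\partial B_s}u^q\leq Ce^{-s}$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $(k,v)$ by $(1,v/k^p)$ does not change $\beta$, so we assume $k=1$. We first choose smooth functions $z>0$ and $b$ on $[0,+\infty)$ with
\begin{equation}\label{zb}
b\geq vz^{1-p}+\gamma z .
\end{equation}
In case (a), take a smooth $\sigma$ with $\beta+h\leq\sigma\leq\beta+2h$, and let $z=(p-1)\sigma/\gamma$ and $b=p\sigma$. Then $vz^{1-p}=\beta^p\sigma^{1-p}\leq\sigma$, which gives \eqref{zb}. In case (b) we have $\gamma\leq0$. We take $b=e^{-s}$ and $z$ so large that $(1+v)z^{1-p}\leq e^{-s}$. Put
\[
P(s)=\exp\int_0^sb,\qquad U(s)=\exp\int_0^sz,\qquad J_0=Pz^{1-p}U^{-q}.
\]
In both cases $J_0U^q=Pz^{1-p}$ obeys the bound required of $\int_{\partial B_s}u^q$. Also $J_0(U')^{p-1}=PU^{-\gamma}$, so by \eqref{zb}
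\[
\big(J_0(U')^{p-1}\big)'=(b-\gamma z)PU^{-\gamma}\geq vJ_0U^{p-1}.
\]

The function $|\mathbb S^{m-1}|s^{m-1}/J_0(s)$ is increasing for small $s>0$. Choose a smooth, positive, bounded, non-decreasing $\chi$ on $(0,+\infty)$ that agrees with it near $0$, and let $J=\chi J_0$. Give $\R^m$ the metric
\[
\di r^2+\big(J(r)/|\mathbb S^{m-1}|\big)^{2/(m-1)}g_{\mathbb S^{m-1}} .
\]
This metric is Euclidean near the origin, smooth and complete, and $|\partial B_s|=J(s)$. Since $\chi'\geq0$,
\begin{equation}\label{subU}
\big(J(U')^{p-1}\big)'\geq vJU^{p-1}\quad\text{on }(0,+\infty),\qquad\lim_{s\to0^+}J(U')^{p-1}=0 .
\end{equation}
Thus $U(r)$ is a non-constant, locally Lipschitz weak subsolution on the whole manifold. It satisfies the required bound because $\chi$ is bounded.

If $v\not\equiv0$, consider the order-preserving operator
\[
T\phi(s):=1+\int_0^s\left(\frac1{J(t)}\int_0^tvJ\phi^{p-1}\right)^{\frac1{p-1}}\di t .
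\]
We have $1\leq U$ and $T1\geq1$, and $TU\leq U$ by \eqref{subU}. So the iterates $T^n1$ increase to a function $\phi$ with $1\leq\phi\leq U$, and $T\phi=\phi$ by monotone convergence. Then $\phi\in C^1([0,+\infty))$, $\phi'(0)=0$ and $J(\phi')^{p-1}=\int_0^svJ\phi^{p-1}$. Hence $u=\phi(r)\leq U(r)$ is a non-constant weak solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
If a non-trivial subsolution has $\int_M\tau(r)^pw^q<+\infty$, then $w\in L^q_\loc(M)$ and $\int_0^{+\infty}\tau^pg<+\infty$. By Lemma \ref{dual}, \eqref{testw} fails.

Conversely, suppose that \eqref{testw} fails. Then $h=(\tau e^\rho-\beta)_++e^{-s}$ is integrable, and $\tau^pe^{p\rho}(\beta+h)^{1-p}$ is bounded by the integrand in \eqref{testw}. Proposition \ref{ex}(a) gives the example.
\end{proof}

\section{The case of monotone $s^pv(s)$}\label{sec4}

\begin{proof}[Proof of Theorem \ref{mono}]
\textbf{Proof of (a).} We need two properties of $\Lambda$. First, by H\"older's inequality,
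\[
R-R_*\leq\Lambda(R)^{1/p}\left(\int_{R_*}^R\beta e^{-p'\rho}\right)^{1/p'}\leq\Lambda(R)^{1/p},
\]
so $\Lambda(R)\to+\infty$. Second, $\nu(s):=1/(s\beta(s))$ is non-increasing on $[R_*,+\infty)$. For $R_*\leq s\leq R$ we thus have
\[
\nu(R)^p\,\frac{\di}{\di s}\big(s^pe^{p\rho}\big)=p\,\nu(R)^p\,(1+\nu(s))\,s^pe^{p\rho}\beta\leq p\,(1+\nu(R_*))\,\Lambda'(s).
\]
Integrating over $[R/2,R]$ gives $e^{p\rho(R)}\beta(R)^{-p}\leq C\Lambda(R)$ for $R\geq2R_*$, that is, $\Lambda'/\beta\leq C\Lambda$. Take $R_0\geq2R_*$. The two properties and dominated convergence give
\begin{equation}\label{small}
\int_{R_0}^R\phi\,\frac{\Lambda'}\beta=o(\Lambda(R))\qquad\text{for every }0\leq\phi\in L^1(R_0,+\infty).
\end{equation}

We claim that $G/\Lambda\to\ell$, where $\ell$ is the limit of $y$. Let $0<c<\ell$. On $S_c$ we have $\beta\leq c^{1/(p-1)}e^{p'\rho}g^{1-p'}$, so $\beta\mathbf 1_{S_c}$ is integrable by Lemma \ref{defect}. By \eqref{small}, $\int_{S_c\cap(R_0,R)}\Lambda'=o(\Lambda(R))$. On the rest of $(R_0,+\infty)$ we have $g\geq c\Lambda'$. Hence $\liminf G/\Lambda\geq c$, and letting $c\nearrow\ell$ gives $\liminf G/\Lambda\geq\ell$.

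Suppose now that $\ell<c<+\infty$. Where $g>c\Lambda'$ we have $\theta^{p-1}=g/(y\Lambda')\geq c/\ell>1$. At such points $\omega(\theta)\geq\delta\theta^p$, with $\delta>0$ depending only on $p$ and $c/\ell$, and \eqref{y} gives
\[
y'\geq\delta\,y\,\zeta\,\theta^p=\delta\,\beta g/\Lambda' .
\]
Therefore $g\leq c\Lambda'+\delta^{-1}y'\Lambda'/\beta$ a.e.\ on $(R_0,+\infty)$. Since $\ell<+\infty$, the function $y'$ is integrable, and \eqref{small} gives $\limsup G/\Lambda\leq c$. Letting $c\searrow\ell$ proves the claim.

By the claim, (i) implies $\liminf\Psi/\Lambda>0$. Conversely, this condition gives (iii) with $h=e^{-s}$.

\medskip
\noindent\textbf{Proof of (b).} Put
\[
Q(s):=\left(\frac{se^{p\rho(s)}}{\Psi(s)}\right)^{\frac1{p-1}},\qquad h_0(s):=\left(\tfrac12\beta(s/2)-\beta(s)\right)_+ .
\]
Both $s\beta(s)$ and $\beta(s)$ are non-increasing on $[R_*,+\infty)$. So for $s\geq2R_*$,
\begin{equation}\label{slow}
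\rho(s)-\rho(s/2)\leq C,\qquad\frac1s\int_{s/2}^s\beta\leq\tfrac12\beta(s/2)=\beta(s)+h_0(s).
\end{equation}
The function $h_0$ is integrable, because $\int_{2R_*}^Rh_0=\int_{R_*}^{R/2}\beta-\int_{2R_*}^R\beta\leq\int_{R_*}^{2R_*}\beta$.

Assume (iii). For large $s$, Jensen's inequality gives
\[
C\Psi(s)\geq e^{p\rho(s/2)}\int_{s/2}^s(\beta+h)^{1-p}\geq e^{p\rho(s/2)}\,\frac s2\left(\frac2s\int_{s/2}^s(\beta+h)\right)^{1-p}.
\]
By \eqref{slow}, there is then $\eps>0$ such that, for large $s$,
\[
\eps Q(s)\leq\frac1s\int_{s/2}^s(\beta+h)\leq\beta(s)+h_0(s)+\frac1s\int_{s/2}^sh .
\]
The last term is integrable by Fubini's theorem, and \eqref{testb} follows.

Conversely, assume \eqref{testb}. Let $h_1=(\eps Q-\beta)_+$ on $[1,+\infty)$ and $h_1=0$ on $[0,1)$, and define
\[
h(s):=h_0(s)+e^{-s}+\int_{s/2}^{+\infty}\frac{h_1(t)}t\,\di t .
\]
This function is positive, continuous and integrable. By the identity in \eqref{slow}, $\beta+h$ is non-increasing on $[2R_*,+\infty)$. Let $R\geq2R_*$. By \eqref{slow} and the monotonicity of $\Psi$, we have $Q(R)\leq CQ(t)$ for $t\in[R/2,R]$. Since $\eps Q\leq\beta+h_1$, this gives
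\[
Q(R)\leq\frac CR\int_{R/2}^R(\beta+h_1)\leq C\big(\beta(R)+h(R)\big).
\]
Hence
\[
\int_{2R_*}^Re^{p\rho}(\beta+h)^{1-p}\leq Re^{p\rho(R)}\big(\beta(R)+h(R)\big)^{1-p}\leq CRe^{p\rho(R)}Q(R)^{1-p}=C\Psi(R),
\]
and (iii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Choose $R_*\geq1$ and a continuous $v\geq0$ with $v(r)\leq V$ on $M$ and $v(s)=\lambda s^{-\mu}$ for $s\geq R_*$. By Section \ref{sec2}, $u$ is a non-trivial subsolution, and Theorem \ref{mono}(a) applies. For $s>R_*$ we have $p\beta=C_0s^{-\mu/p}$ and
\[
\big(e^{p\rho}\beta^{-p}\big)'=p\big(1+(1/\beta)'\big)\Lambda' .
\]
Here $(1/\beta)'$ tends to $0$ if $\mu<p$, and equals $p/C_0$ if $\mu=p$. Since $\Lambda\to+\infty$, it follows that $\Lambda(R)$ is asymptotic to a positive multiple of $R^\mu e^{p\rho(R)}$. For $R\geq R_*$ and up to an additive constant, $p\rho(R)$ equals $C_0R^{1-\mu/p}/(1-\mu/p)$ if $\mu<p$, and $C_0\log R$ if $\mu=p$. So the limits \eqref{new0} and \eqref{new1} exist in $(0,+\infty]$.

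For examples with a finite limit, take $v(s)=\lambda\max\{1,s\}^{-\mu}$ and $V=v(r)$, and apply Proposition \ref{ex}(a) with $h=e^{-s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sup}]
Let $D=(p-1)\alpha+d-p=\lambda k^{-p}\alpha^{1-p}>0$, and choose $q=(p-1)(1+D/\alpha)$. Then \eqref{const} gives $C_0=pD$, so that $C_0+p=q\alpha+d$. By Theorem \ref{power}, for large $R$,
\[
R^{q\alpha+d}\leq C\int_{B_R}u_+^q\leq CR^d\Big(\esssup_{B_R}u\Big)^q .\qedhere
\]
\end{proof}

\begin{remark}
The argument also applies to potentials with no useful radial lower bound. Let $V>0$ be smooth, assume that the metric $V^{2/p}\langle\,,\rangle$ is complete, and let $r_V$ be the distance from $o$ in this metric. Then $|\nabla r_V|^p=V$ a.e. Let $u$ satisfy \eqref{ineqV} with $|\Omega_+|>0$. Replace $r$ by $r_V$, $v(r)$ by $V$ and $G(s)$ by $\int_{\{r_V<s\}}Vw^q$ in the proof of Lemma \ref{ric}. The result is \eqref{riccati} with $\beta\equiv\kappa$. The proof of Theorem \ref{mono}(a) then shows that
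\[
\lim_{R\to+\infty}e^{-p\kappa R}\int_{\{r_V<R\}}Vu_+^q\quad\text{exists in }(0,+\infty].
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{agmon} S. Agmon, \textit{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{acr} L. Al\'ias, G. Colombo, M. Rigoli, \textit{Growth of subsolutions of $\Delta_pu=V|u|^{p-2}u$ and of a general class of quasilinear equations}, arXiv:2304.05829.

\bibitem{bmr} B. Bianchini, L. Mari, M. Rigoli, \textit{On some aspects of oscillation theory and geometry}, Mem. Amer. Math. Soc. \textbf{225} (2013), no. 1056.

\bibitem{bfp} A. Bisterzo, A. Farina, S. Pigola, \textit{$L^p_{\mathrm{loc}}$ positivity preservation and Liouville-type theorems}, arXiv:2304.00745.

\bibitem{bm} A. Bisterzo, L. Marini, \textit{The $L^\infty$-positivity preserving property and stochastic completeness}, Potential Anal. (2022), doi:10.1007/s11118-022-10041-w.

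\bibitem{bk} S. M. Buckley, P. Koskela, \textit{Ends of metric measure spaces and Sobolev inequalities}, Math. Z. \textbf{252} (2006), 275--285.

\bibitem{cmr} G. Colombo, L. Mari, M. Rigoli, \textit{Einstein-type structures, Besse's conjecture, and a uniqueness result for a $\varphi$-CPE metric in its conformal class}, J. Geom. Anal. \textbf{32} (2022), Paper No. 267.

\bibitem{karp} L. Karp, \textit{Subharmonic functions on real and complex manifolds}, Math. Z. \textbf{179} (1982), 535--554.

\bibitem{ls} P. Li, R. Schoen, \textit{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984), 279--301.

\bibitem{lw1} P. Li, J. Wang, \textit{Complete manifolds with positive spectrum}, J. Differential Geom. \textbf{58} (2001), 501--534.

\bibitem{lw2} P. Li, J. Wang, \textit{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 921--982.

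\bibitem{rs} M. Rigoli, A. G. Setti, \textit{Liouville type theorems for $\varphi$-subharmonic functions}, Rev. Mat. Iberoamericana \textbf{17} (2001), 471--520.

\bibitem{sturm} K.-T. Sturm, \textit{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\end{thebibliography}

\end{document}
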